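\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zs}{\zeta^{\star}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A twisted cyclic sum formula refining the Aoki--Ohno relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Aoki--Ohno relation says that the multiple zeta-star values of weight $k$ and given height have mean $2(1-2^{1-k})\zeta(k)$. We split the indices of given weight and height into explicit classes of at most $k-1$ elements, and prove that every class already has this mean. The $\lfloor k/2\rfloor$ Aoki--Ohno relations of weight $k$ thus break up into at least $2^{k-2}/(k-1)$ relations. The result is a boundary value of a functional equation in $k-1$ complex variables, twisted by a root of unity. The same method refines the Aoki--Ohno relations for finite and for symmetric multiple zeta-star values.
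\end{abstract}

\section{Introduction}

An \emph{index} is a tuple $\bk=(k_1,\dots,k_n)$ of positive integers. Its weight is $k_1+\dots+k_n$, its depth is $n$, and its height is $\#\{i:k_i\ge2\}$. It is \emph{admissible} if $k_1\ge 2$, and then
\[
\zs(\bk)=\sum_{m_1\ge\dots\ge m_n\ge1}\frac1{m_1^{k_1}\cdots m_n^{k_n}}
\]
converges. Let $I_0(k,s)$ be the set of admissible indices of weight $k$ and height $s$. It has $\binom{k-1}{2s-1}$ elements.

\subsection{Previous results}

Aoki and Ohno \cite{AO} proved
\begin{equation}\label{AO}
\sum_{\bk\in I_0(k,s)}\zs(\bk)=2\binom{k-1}{2s-1}(1-2^{1-k})\zeta(k).
\end{equation}
Three lines of work are relevant to improving this.

\emph{Smaller sums.} Aoki, Kombu and Ohno \cite{AKO} also fixed the depth, and expressed the generating function by a ${}_3F_2$. Aoki, Ohno and Wakabayashi \cite{AOW} added higher heights. Li \cite{Li} proved the conjecture of Kaneko and Ohno that certain combinations of two sums of fixed weight, depth and height are polynomials in Riemann zeta values. For non-star values, Charlton \cite{Ch} recently treated sums with a prescribed string at one end. These results do not split \eqref{AO} into multiples of $\zeta(k)$. For example, the sum of weight $5$, depth $2$ and height $1$ is $\zs(4,1)=3\zeta(5)-\zeta(2)\zeta(3)$.

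\emph{Analogues.} Kaneko, Oyama and Saito \cite{KOS} proved \eqref{AO} for finite multiple zeta-star values, and Fujita and Komori \cite{FK} proved it for symmetric ones. Both results concern the whole set $I_0(k,s)$.

\emph{Cyclic sums.} The sum formula for fixed weight and \emph{depth} does split into short sums that are multiples of $\zeta(k)$. This is the cyclic sum formula of Ohno and Wakabayashi \cite{OW}, the star version of a theorem of Hoffman and Ohno \cite{HO}. It has versions for multiple $L$-values \cite{KTW}, multiple polylogarithms \cite{Kaw}, and finite and symmetric values \cite{KO,HMO}. Those cyclic sums in general mix different heights.

To my knowledge, no corresponding splitting of \eqref{AO} was known. This paper gives one.

\subsection{The main theorem}

We identify an index with the word $x^{k_1-1}y\cdots x^{k_n-1}y$. The elements of $I_0(k,s)$ are then the words
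\[
x^{a_1}y^{b_1}\cdots x^{a_s}y^{b_s}\qquad(a_i,b_i\ge1)
\]
of length $k$. Define the \emph{necklace} of such a word to be the sequence
\[
(a_1+b_s-1,\ b_1,\ a_2,\ b_2,\ \dots,\ b_{s-1},\ a_s),
\]
taken up to rotation. It has $2s-1$ entries, with sum $k-1$. A \emph{class} is the set of all admissible indices with a given necklace. Each $I_0(k,s)$ is a disjoint union of classes.

\begin{theorem}\label{main}
Let $C$ be a class of weight $k$. Then $|C|$ divides $k-1$, and
\[
\sum_{\bk\in C}\zs(\bk)=2\,|C|\,(1-2^{1-k})\,\zeta(k).
\]
\end{theorem}

Explicitly, let $l_1,\dots,l_{2s-1}$ be any positive integers with sum $k-1$, and read subscripts modulo $2s-1$. Then
\[
\sum_{j=1}^{2s-1}\sum_{a=1}^{l_j}
\zs\bigl(x^{a}\,y^{l_{j+1}}x^{l_{j+2}}\cdots y^{l_{j+2s-3}}x^{l_{j+2s-2}}\,y^{l_j+1-a}\bigr)
=2(k-1)(1-2^{1-k})\zeta(k).
\]
Indeed, the left side lists all members of one class, each equally often.

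Summing Theorem~\ref{main} over the classes in $I_0(k,s)$ gives \eqref{AO}, which is not used in our proof. The refinement is strict whenever $s\ge2$ and $k\ge2s+2$, since then $|I_0(k,s)|>k-1$. The first case is $(k,s)=(6,2)$, where the ten-term relation \eqref{AO} splits into
\begin{align*}
\zs(4,2)+\zs(2,4)+\zs(3,2,1)+\zs(2,2,1,1)+\zs(2,1,1,2)&=\tfrac{155}{16}\zeta(6),\\
\zs(3,3)+\zs(3,1,2)+\zs(2,3,1)+\zs(2,1,3)+\zs(2,1,2,1)&=\tfrac{155}{16}\zeta(6).
\end{align*}
The necklace $(2,\dots,2)$ extracts from a sum of $\binom{4m+2}{2m+1}$ terms the two-term identity
\[
\zs(2,1,\{3,1\}^m)+\zs(\{3,1\}^m,3)=4(1-2^{-4m-2})\zeta(4m+3).
\]
In weight $12$ there are $94$ classes, against $6$ relations \eqref{AO}. Section~\ref{sec:size} counts the classes and compares the new relations with those of \cite{OW}. It also shows that the bound $k-1$ on the size of the parts is optimal in every weight.

\subsection{A functional equation}

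Throughout, $k\ge2$ and $r=k-1$. Call a sequence $z=(z_i)_{i\in\Z}$ \emph{$\xi$-periodic} if $z_{i+r}=\xi z_i$ for all $i$. Let $\sigma$ be the shift, $(\sigma z)_i=z_{i+1}$. If $\xi$ is a root of unity, the $\sigma$-orbit of a $\xi$-periodic sequence is finite. For such a sequence with all $|z_i|\le1$, put
\begin{equation}\label{Lambda}
\Lambda_\xi(z)=\int_{1>t_1>\dots>t_k>0}\ \prod_{j=1}^{r}\frac{dt_j}{t_j(1-z_jt_j)}\cdot
\frac{(\xi-z_k)\,dt_k}{(1-\xi t_k)(1-z_kt_k)}.
\end{equation}

\begin{theorem}\label{func}
Let $\xi\ne1$ be a root of unity, and let $O$ be the $\sigma$-orbit of a $\xi$-periodic sequence in the closed unit disc. Then the integrals \eqref{Lambda} converge absolutely, and
\[
\sum_{z\in O}\Lambda_\xi(z)=|O|\,\Li_k(\xi),\qquad\text{where }\ \Li_k(\xi)=\sum_{n\ge1}\frac{\xi^n}{n^k}.
\]
\end{theorem}

Theorem~\ref{main} is the case $\xi=-1$, $z_i=\pm1$. The factor $(1-2^{1-k})\zeta(k)$ in \eqref{AO} arises as $-\Li_k(-1)$.

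\subsection{Finite and symmetric values}

For any index $\bk$, let $\zs_{\le L}(\bk)$ be the sum defining $\zs(\bk)$, restricted to $m_1\le L$. There is a unique polynomial $P_\bk$ with
\[
\zs_{\le L}(\bk)=P_\bk(\log L)+O(L^{-1}\log^JL)
\]
for some $J$ (see \cite{IKZ}). Put $P_\emptyset=1$. The symmetric multiple zeta-star value of Kaneko and Zagier, with the harmonic regularization, is
\begin{equation}\label{defS}
\zs_{\mathcal S}(\bk)=\sum_{i=0}^n(-1)^{k_1+\dots+k_i}P_{(k_i,\dots,k_1)}(T)\,P_{(k_{i+1},\dots,k_n)}(T).
\end{equation}
It is independent of $T$ and lies in the $\Q$-algebra $\mathcal Z$ generated by the multiple zeta values (see \cite{Kan}).

Let $\bar v$ be the word obtained from $v$ by exchanging $x$ and $y$. The Hoffman dual of $\bk=vy$ is $\bk^\vee=\bar vy$.

\begin{theorem}\label{fin}
Let $C$ be a class of weight $k$, and let $C^1$ be the set of indices in $C$ whose last entry is $1$.

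\textup{(a)} For every odd prime $p$,
\[
\sum_{\bk\in C^1}\zs_{\le p-1}(\bk)\equiv|C|\sum_{n=1}^{p-1}\frac{(-1)^{n-1}}{n^k}\pmod p .
\]

\textup{(b)} The following identity of real numbers holds:
\[
\sum_{\bk\in C^1}\bigl(\zs_{\mathcal S}(\bk)-\zs_{\mathcal S}(\bk^\vee)\bigr)=2\,|C|\,\bigl(1-(-1)^k\bigr)(1-2^{1-k})\zeta(k).
\]
\end{theorem}

Section~\ref{sec:recover} shows that these refine the relations of \cite{KOS} and \cite{FK}.

All three theorems come from one finite identity, Lemma~\ref{key}. Its proof adapts the partial fraction and telescoping argument of \cite{HO,OW}. The new ingredients are the twist $\xi$ and the substitution $u=2t/(1+t)$. This substitution turns the twist by $-1$ into the exchange of $x$ and $y$.

\section{Classes as orbits}

From now on we identify the letters with signs:
\[
x=-1,\qquad y=+1 .
\]
When $z_1\cdots z_q$ is used as a word, it denotes concatenation. Let $\Omega$ be the set of $(-1)$-periodic sequences of signs, and let $\Omega^-=\{z\in\Omega:z_1=-1\}$. Since $z_k=-z_1$, the map $z\mapsto z_1\cdots z_k$ identifies $\Omega^-$ with the set of admissible indices of weight $k$.

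\begin{lemma}\label{orbits}
The classes of weight $k$ are exactly the sets $C=O\cap\Omega^-$, where $O$ is a $\sigma$-orbit in $\Omega$. Moreover $O=-O$, $|O|=2|C|$, and $|C|$ divides $r$.
\end{lemma}

\begin{proof}
We have $\sigma^rz=-z$. Hence $O=-O$, exactly half of $O$ lies in $\Omega^-$, and $|O|$ divides $2r$.

The set $D(z)=\{i\in\Z/r\Z:z_i\ne z_{i+1}\}$ is well defined. The map $D$ is a bijection from $\Omega/\{\pm1\}$ to the subsets of $\Z/r\Z$ of odd size, and $D(\sigma z)=D(z)-1$. So two sequences lie in the same orbit if and only if their sets $D$ are translates. This holds if and only if the two sets have the same cyclic sequence of gaps. For the word $x^{a_1}y^{b_1}\cdots x^{a_s}y^{b_s}$,
\[
D=\{a_1,\ a_1+b_1,\ a_1+b_1+a_2,\ \dots,\ k-b_s\}.
\]
The gaps are $b_1,a_2,\dots,b_{s-1},a_s$ and $r+a_1-(k-b_s)=a_1+b_s-1$. They form the necklace.
\end{proof}

\section{A finite identity}

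Fix a commutative ring, a unit $\xi$ in it, an integer $N\ge2$, and an arbitrary function $f$ from $\{1,\dots,N-1\}$ to the ring. For $d,m\ge1$ with $d+m<N$, put
\[
\kappa(d,m)=f(d)f(m)-f(d+m)\bigl(f(d)+f(m)\bigr).
\]
Note that $\kappa=0$ when $f(n)=1/n$. Let
\[
\Delta=\{\bn\in\Z^k:N>n_1\ge\dots\ge n_k\ge1\},\qquad \Delta'=\{\bn\in\Delta:n_1>n_k\}.
\]
For a $\xi$-periodic sequence $z$ in the ring, write $\mu_z(\bn)=\prod_{j=1}^rz_j^{\,n_j-n_{j+1}}$, with $0^0=1$. Define
\begin{align*}
H(a,z,b)&=\sum_{\bn\in\Delta}a^{N-n_1}\mu_z(\bn)\,b^{n_k}\,f(n_1)\cdots f(n_k),\\
R(z)&=\sum_{\bn\in\Delta}z_0^{N-n_1}\mu_z(\bn)\,\xi^{n_k}\,f(n_1)\cdots f(n_r)\,f(N-n_k),\\
K(z)&=\sum_{\bn\in\Delta'}\mu_z(\bn)\,\xi^{n_k}\,f(n_2)\cdots f(n_r)\,\kappa(n_1-n_k,n_k).
\end{align*}

\begin{lemma}\label{key}
For every finite $\sigma$-orbit $O$ of $\xi$-periodic sequences,
\[
\sum_{z\in O}\Bigl(H(1,z,\xi)-H(1,z,z_k)+R(z)+K(z)\Bigr)=|O|\sum_{n=1}^{N-1}\xi^nf(n)^k .
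\]
\end{lemma}

\begin{proof}
Put
\[
G(z)=\sum_{\bn\in\Delta'}\mu_z(\bn)\,\xi^{n_k}\,f(n_1)\cdots f(n_r)\,f(n_1-n_k).
\]
Consider the integer tuples $(d;m_1,\dots,m_r)$ with
\[
0<d<N,\qquad N>m_1\ge\dots\ge m_r\ge1,\qquad m_1-m_r\le d .
\]
To each attach the term $W\,f(d)f(m_1)\cdots f(m_r)$, where
\[
W=\xi^{m_r}\,z_1^{\,d-m_1+m_r}\prod_{j=2}^rz_j^{\,m_{j-1}-m_j}.
\]
We sum these terms over four subsets. In each row of the table, the formula for $\bn$ is a bijection from the subset onto the stated range. The last column follows from $z_k=\xi z_1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c|l}
&\text{subset}&\bn&\text{range}&W\\ \hline
\mathrm{I}&m_r+d<N&(m_r+d,m_1,\dots,m_r)&\Delta'&\mu_z(\bn)\,\xi^{n_k}\\
\mathrm{II}&m_r+d\ge N&(m_1,\dots,m_r,N-d)&\Delta&z_1^{N-n_1}\mu_{\sigma z}(\bn)\,\xi^{n_k}\\
\mathrm{III}&m_1>d&(m_1,\dots,m_r,m_1-d)&\Delta'&\mu_{\sigma z}(\bn)\,\xi^{n_k}\\
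\mathrm{IV}&m_1\le d&(d,m_1,\dots,m_r)&\Delta&\mu_z(\bn)\,z_k^{n_k}
\end{array}
\]
The sums over II, III and IV are therefore $R(\sigma z)$, $G(\sigma z)$ and $H(1,z,z_k)$. In I we have $d=n_1-n_k$, so
\[
f(d)f(n_k)=f(n_1)f(n_k)+f(n_1)f(d)+\kappa(d,n_k).
\]
The tuples in $\Delta\setminus\Delta'$ are the constant ones. Hence the sum over I is
\[
H(1,z,\xi)-\sum_{n=1}^{N-1}\xi^nf(n)^k+G(z)+K(z).
\]
The subsets I and II partition the set of all tuples, and so do III and IV. Thus
\[
H(1,z,\xi)-H(1,z,z_k)+R(\sigma z)+K(z)=\sum_{n=1}^{N-1}\xi^nf(n)^k+G(\sigma z)-G(z).
\]
Sum this over $z\in O$ and use that $\sigma$ permutes $O$.
\end{proof}

\section{Proofs of Theorems \ref{func} and \ref{main}}

For any index $\bk$, let
\[
\Li^\star_\bk(u)=\sum_{m_1\ge\dots\ge m_n\ge1}\frac{u^{m_1}}{m_1^{k_1}\cdots m_n^{k_n}} .
\]
Put $\eta_{-1}(u)=du/u$ and $\eta_{1}(u)=du/(u(1-u))$. For a word $v=z_1\cdots z_q$ with $q\ge0$, termwise integration gives the standard formula
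\begin{equation}\label{int}
\Li^\star_{vy}(u)=\int_{u>u_1>\dots>u_{q+1}>0}\eta_{z_1}(u_1)\cdots\eta_{z_q}(u_q)\,\frac{du_{q+1}}{1-u_{q+1}}\qquad(0\le u<1).
\end{equation}
If $vy$ is admissible, this also holds at $u=1$ by monotone convergence, and the value is $\zs(vy)$.

\begin{proof}[Proof of Theorem \ref{func}]
Suppose first that $\rho=\max_i|z_i|<1$. We use
\[
\frac{\xi-b}{(1-\xi t)(1-bt)}=\sum_{n\ge1}(\xi^n-b^n)t^{n-1},\qquad
\int_0^t\frac{\tau^m\,d\tau}{\tau(1-a\tau)}=\sum_{n\ge m}a^{n-m}\frac{t^n}{n}.
\]
These give
\[
\Lambda_\xi(z)=\sum_{n_1\ge\dots\ge n_k\ge1}\frac{\mu_z(\bn)\,(\xi^{n_k}-z_k^{n_k})}{n_1\cdots n_k}.
\]
Termwise integration is justified because the absolute values of the terms sum to at most $2\zeta(k)(1-\rho)^{-r}$.

Apply Lemma~\ref{key} with $f(n)=1/n$. Then $K=0$, and $H(1,z,\xi)-H(1,z,z_k)\to\Lambda_\xi(z)$ as $N\to\infty$. In $R(z)$ there are at most $d^r$ terms with $N-n_k=d$. Each has modulus at most $\rho^d/(n_1d)$, and $n_1d\ge(N-d)d\ge N-1$. Hence
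\[
|R(z)|\le\frac1{N-1}\sum_{d\ge1}d^r\rho^d\longrightarrow0 .
\]
This proves the theorem when $\rho<1$.

Now let $|z_i|\le1$ for all $i$. For $0\le t\le1$ we have $|1-z_it|\ge1-t$. Therefore
\[
|\xi-z_k|=|1-z_1|\le|1-z_1t_1|+(1-t_1)\le2\,|1-z_1t_1| .
\]
Since $\xi\ne1$, the number $\delta=\min_{0\le t\le1}|1-\xi t|$ is positive. So the integrand of \eqref{Lambda} is bounded in modulus, uniformly in $z$, by
\[
\frac2\delta\cdot\frac1{t_1}\prod_{j=2}^r\frac1{t_j(1-t_j)}\cdot\frac1{1-t_k}.
\]
By \eqref{int}, this function has the finite integral $(2/\delta)\,\zs(xy^r)$. Thus \eqref{Lambda} converges absolutely, and $\Lambda_\xi(\lambda z)\to\Lambda_\xi(z)$ as $\lambda\uparrow1$ by dominated convergence. Apply the first part to the orbit $\lambda O$ with $0<\lambda<1$, and let $\lambda\uparrow1$.
\end{proof}

The map $u=2t/(1+t)$ is an increasing bijection of $[0,1]$. From $1-u=(1-t)/(1+t)$ and $u/(1-u)=2t/(1-t)$ we get
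\begin{equation}\label{pull}
\eta_\varepsilon(u)=\frac{dt}{t(1-\varepsilon t)}\quad(\varepsilon=\pm1),\qquad\frac{du}{1-u}=\frac{2\,dt}{1-t^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $C=O\cap\Omega^-$ as in Lemma~\ref{orbits}, which gives the divisibility. Take $\xi=-1$ and $z\in O$.

If $z_1=1$, then $z_k=\xi$, so $\Lambda_{-1}(z)=0$. If $z_1=-1$, then $z_k=1$, and the last form in \eqref{Lambda} is $-2\,dt_k/(1-t_k^2)$. By \eqref{pull} and \eqref{int} we then have $\Lambda_{-1}(z)=-\zs(z_1\cdots z_k)$. Theorem~\ref{func} now gives
\[
\sum_{\bk\in C}\zs(\bk)=-|O|\Li_k(-1)=2|C|(1-2^{1-k})\zeta(k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{fin}}

\subsection{A common reduction}

By \eqref{int} and \eqref{pull}, for every word $v=z_1\cdots z_q$ we have
\begin{equation}\label{series}
\Li^\star_{vy}\Bigl(\frac{2t}{1+t}\Bigr)=\sum_{n_1\ge\dots\ge n_{q+1}\ge1}
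\frac{t^{n_1}\,z_1^{n_1-n_2}\cdots z_q^{n_q-n_{q+1}}\,\bigl(1-(-1)^{n_{q+1}}\bigr)}{n_1\cdots n_{q+1}} .
\end{equation}
This holds for $0\le t<1$, and hence also as an identity of formal power series.

Work over a field of characteristic different from $2$. Suppose that $N$ is odd and that $f(N-n)=-f(n)$. For a word $v=z_1\cdots z_r$, put
\[
F(v)=\sum_{\bn\in\Delta}\bigl(1-(-1)^{N-n_1}\bigr)\,\mu_z(\bn)\,\bigl(1-(-1)^{n_k}\bigr)\,f(n_1)\cdots f(n_k).
\]
We claim that, for $C=O\cap\Omega^-$ and $\xi=-1$,
\begin{equation}\label{common}
\sum_{vy\in C^1}F(v)=2|C|\sum_{n=1}^{N-1}(-1)^{n-1}f(n)^k+\sum_{z\in O}K(z).
\end{equation}

The hypothesis on $f$ gives $R(z)=-H(z_0,z,-1)$. The polynomial $H(z_0,z,z_k)$ is homogeneous of odd degree $N$ in the $z_i$. Since $O=-O$, its sum over $O$ is zero. Adding this zero sum to Lemma~\ref{key} gives
\[
\sum_{z\in O}\sum_{\bn\in\Delta}\bigl(1-z_0^{N-n_1}\bigr)\mu_z(\bn)\bigl((-1)^{n_k}-z_k^{n_k}\bigr)\prod_{i=1}^kf(n_i)
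+\sum_{z\in O}K(z)=2|C|\sum_{n=1}^{N-1}(-1)^nf(n)^k .
\]
The sum over $\bn$ vanishes unless $z_0=-1$ and $z_k=1$, and in that case it equals $-F(z_1\cdots z_r)$. These two conditions are equivalent to $z_r=y$ and $z_1=x$, that is, to $z_1\cdots z_k\in C^1$. This proves \eqref{common}.

\subsection{Proof of (a)}

Take $N=p$ and $f(n)=1/n\in\mathbb F_p$. Then $K=0$. By \eqref{common}, it suffices to prove that $F(v)\equiv2\zs_{\le p-1}(vy)\pmod p$.

Write $\Li^\star_{vy}(u)=\sum_{m\ge1}c_mu^m$. The numbers $c_1,\dots,c_{p-1}$ are $p$-integral, and their sum is $\zs_{\le p-1}(vy)$. Let $u=2t/(1+t)\in t\,\Z[[t]]$, and let $[t^j]$ denote the coefficient of $t^j$. By \eqref{series}, $F(v)$ is the reduction modulo $p$ of
\[
[t^{p-1}]\,\frac{2}{1-t^2}\Li^\star_{vy}(u)=\sum_{m=1}^{p-1}c_me_m,\qquad e_m=[t^{p-1}]\,\frac{2u^m}{1-t^2}\in\Z .
\]
We have $e_0=2$. By \eqref{pull}, $2(1-u)/(1-t^2)=du/dt$. So for $1\le m<p$,
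\[
e_{m-1}-e_m=[t^{p-1}]\,u^{m-1}\frac{du}{dt}=\frac pm\,[t^p]\,u^m\equiv0\pmod p .
\]
Thus $e_m\equiv2$ for all $m<p$, as required. \qed

\subsection{Proof of (b)}

Take $N=2L+1$, and put
\[
f(n)=\frac1n\quad(1\le n\le L),\qquad f(n)=-\frac1{N-n}\quad(L<n<N).
\]
This choice follows Kontsevich's description of symmetric values as limits of sums over nonzero integers (see \cite{Kan}). As $L\to\infty$,
\[
\sum_{n=1}^{N-1}(-1)^{n-1}f(n)^k=\bigl(1-(-1)^k\bigr)\sum_{n=1}^L\frac{(-1)^{n-1}}{n^k}\longrightarrow\bigl(1-(-1)^k\bigr)(1-2^{1-k})\zeta(k).
\]
By \eqref{common}, it remains to prove that
\[
K(z)\to0\qquad\text{and}\qquad F(v)\to\zs_{\mathcal S}(vy)-\zs_{\mathcal S}(\bar vy).
\]

\medskip\noindent\emph{Step 1: $K(z)\to0$.}
With $c=N-d-m$ we have
\[
\kappa(d,m)=f(d)f(m)f(c)\Bigl(\frac1{f(d)}+\frac1{f(m)}+\frac1{f(c)}\Bigr).
\]
If one of $d,m,c$ exceeds $L$, then the other two do not, and the bracket is $d+m+c-N=0$. Otherwise $1\le d\le L$ and $m$ lies in the integer interval $J_d=[L+1-d,L]$. In that case $c\in J_d$ as well, and
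\[
\kappa(d,m)=\frac N{dmc}=\frac N{d(N-d)}\Bigl(\frac1m+\frac1c\Bigr).
\]

For a function $g$ on $J_d$, let $\|g\|$ be the maximum of $|g|$ plus the total variation of $g$. Then
\[
\|g_1g_2\|\le\|g_1\|\,\|g_2\|,\qquad\Bigl|\sum_{m\in J_d}(-1)^mg(m)\Bigr|\le\|g\| .
\]
The formula for $\kappa$ gives $\|\kappa(d,\cdot)\|\le8/(d(L+1-d))$. The function $f$ is decreasing, so for $0\le e\le d$,
\[
\|f(\cdot+e)\|\le2|f(L+1-d+e)|+2|f(L+e)| .
\]
The sum of these bounds over $e$ is at most $4\sum_n|f(n)|=8h_L$, where $h_L=\sum_{n\le L}1/n$.

In $K(z)$, fix $d=n_1-n_k$ and the differences $n_i-n_k\in[0,d]$ for $2\le i\le r$. This fixes the sign $\mu_z(\bn)$, and leaves an alternating sum over $m=n_k\in J_d$. Hence
\[
|K(z)|\le(8h_L)^{r-1}\sum_{d=1}^L\frac8{d(L+1-d)}=\frac{2\,(8h_L)^r}{L+1}\longrightarrow0 .
\]

\medskip\noindent\emph{Step 2: partial sums of \eqref{series}.}
For $\varepsilon=\pm1$ and a word $v$ of any length $q\ge0$, let $A_L(v;\varepsilon)$ be the right side of \eqref{series} at $t=\varepsilon$, restricted to $n_1\le L$. Write $A_L(v)=A_L(v;1)$. Only odd $n_{q+1}$ contribute, so
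\begin{equation}\label{sign}
A_L(v;-1)=-A_L(\bar v).
\end{equation}
We claim that, for some $J$,
\begin{equation}\label{asym}
A_L(v)=P_{vy}(\log 2L)+O(L^{-1}\log^JL).
\end{equation}

Call a sequence $s_L$ \emph{tame} if $s_L=Q(\log L)+O(L^{-1}\log^JL)$ for some polynomial $Q$ and some $J$. If $s_L$ is tame, then so are $\sum_{n\le L}s_n/n$ and $\sum_{n\le L}(-1)^ns_n/n$. This follows by comparison with an integral in the first case, and from the alternating series estimate in the second. Now $A_L(\emptyset;\varepsilon)$ is tame, and
\[
A_L(z_1v';\varepsilon)=\sum_{n\le L}\frac{(\varepsilon z_1)^n}{n}A_n(v';z_1).
\]
By induction $A_L(v)$ is tame. Let $Q_v$ be its polynomial.

To identify $Q_v$ we use the Abelian comparison of \cite{IKZ}. If the partial sums $s_L$ of $\sum_{n\ge1} b_n$ are tame with polynomial $Q$, then as $t\uparrow1$,
\[
\sum_nb_nt^n=(1-t)\sum_Ls_Lt^L=\widehat Q\Bigl(\log\frac1{1-t}\Bigr)+o(1),\qquad
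\widehat Q(T)=\int_0^\infty e^{-\tau}Q(T+\log\tau)\,d\tau .
\]
The linear map $Q\mapsto\widehat Q$ commutes with translations of $T$. It preserves leading terms, so it is injective.

Apply this to the right side of \eqref{series} as a series in $t$, and to $\Li^\star_{vy}(u)$ as a series in $u$. Since
\[
\log\frac1{1-u}=\log\frac1{1-t}+\log2+O(1-t),
\]
we get $\widehat{Q_v}(T)=\widehat{P_{vy}}(T+\log2)$. Hence $Q_v(T)=P_{vy}(T+\log2)$, which is \eqref{asym}.

\medskip\noindent\emph{Step 3: the limit of $F(v)$.}
Let $v=z_1\cdots z_r$. Split $F(v)$ according to the number $j$ of variables $n_i$ that exceed $L$. Substitute $n_i=N-m_i$ for $i\le j$, so that $1\le m_1\le\dots\le m_j\le L$ and $f(n_i)=-1/m_i$. Since $N$ is odd, we have $z_j^{n_j-n_{j+1}}=z_j\cdot z_j^{m_j}\cdot z_j^{n_{j+1}}$ for $1\le j\le r$. The contributions are therefore
\[
\begin{array}{ll}
A_L(v;1)+A_L(v;-1)&(j=0),\\[3pt]
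(-1)^j\,z_j\,A_L(z_{j-1}\cdots z_1;z_j)\,A_L(z_{j+1}\cdots z_r;z_j)&(1\le j\le r),\\[3pt]
(-1)^k\bigl(A_L(z_r\cdots z_1;1)+A_L(z_r\cdots z_1;-1)\bigr)&(j=k).
\end{array}
\]
By \eqref{sign}, $F(v)=S_L(v)-S_L(\bar v)$, where
\[
S_L(v)=A_L(v)+\sum_{\substack{1\le j\le r\\ z_j=y}}(-1)^jA_L(z_{j-1}\cdots z_1)A_L(z_{j+1}\cdots z_r)+(-1)^kA_L(z_r\cdots z_1).
\]

Let $vy=(k_1,\dots,k_n)$. The letters $y$ of $v$ stand at the positions $j=k_1+\dots+k_i$ with $1\le i<n$. For such $j$,
\[
z_{j-1}\cdots z_1y=(k_i,\dots,k_1),\qquad z_{j+1}\cdots z_ry=(k_{i+1},\dots,k_n).
\]
Also $z_r\cdots z_1y=(k_n,\dots,k_1)$. By \eqref{asym}, $S_L(v)$ differs by $o(1)$ from the right side of \eqref{defS} at $T=\log2L$. That expression does not depend on $T$. Thus $S_L(v)\to\zs_{\mathcal S}(vy)$, and likewise for $\bar v$. This completes the proof. \qed

\subsection{Recovering the known analogues}\label{sec:recover}

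Let $\mathcal F$ be $\mathcal A$ or $\mathcal S$. For $\mathcal F=\mathcal A$ we work in $\prod_p\mathbb F_p/\bigoplus_p\mathbb F_p$, with $\zs_{\mathcal A}(\bk)=(\zs_{\le p-1}(\bk))_p$ and $Z(k)=(B_{p-k}/k)_p$, where $B_j$ is a Bernoulli number. For $\mathcal F=\mathcal S$ we work in $\mathcal Z/\pi^2\mathcal Z$, with $Z(k)=\zeta(k)$. We use three known facts.
\begin{enumerate}
\item[(i)] $\zs_{\mathcal F}(\bk^\vee)=-\zs_{\mathcal F}(\bk)$. This is due to Hoffman \cite{Hof} for $\mathcal A$ and to Jarossay for $\mathcal S$. See \cite{BTT} for both.
\item[(ii)] The sum of $\zs_{\mathcal F}$ over all permutations of a nonempty index is zero. Indeed, by the harmonic product it is a polynomial without constant term in values of depth one, and these vanish (see \cite{Hof,Kan}).
\item[(iii)] $\sum_{n<p}(-1)^{n-1}n^{-k}\equiv2(1-2^{1-k})B_{p-k}/k\pmod p$ for all large $p$ (see \cite[\S2]{KOS}).
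\end{enumerate}
By (i), (iii), and $\zeta(k)\in\pi^2\mathcal Z$ for even $k$, Theorem~\ref{fin} gives in both cases
\begin{equation}\label{F}
\sum_{\bk\in C^1}\zs_{\mathcal F}(\bk)=2|C|(1-2^{1-k})Z(k).
\end{equation}

The indices in $I_0(k,s)$ with last entry at least $2$ contribute zero in total. To see this, let $\Sigma_{\alpha\beta}(s)$ be the sum of $\zs_{\mathcal F}(vy)$ over the words $v$ of length $r$ with first letter $\alpha$, last letter $\beta$, and exactly $s$ maximal runs of $x$. By (i),
\[
\Sigma_{yx}(s)=-\Sigma_{xy}(s),\qquad\Sigma_{yy}(s)=-\Sigma_{xx}(s+1).
\]
By (ii), the four sums $\Sigma_{\alpha\beta}(s)$ add up to zero. Hence $\Sigma_{xx}(s+1)=\Sigma_{xx}(s)=\dots=\Sigma_{xx}(0)=0$. Summing \eqref{F} over the classes in $I_0(k,s)$ therefore gives
\[
\sum_{\bk\in I_0(k,s)}\zs_{\mathcal F}(\bk)=2\binom{k-1}{2s-1}(1-2^{1-k})Z(k).
\]
These are the Aoki--Ohno relations of \cite{KOS} and \cite{FK}.

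\section{Size and sharpness of the refinement}\label{sec:size}

Regard a linear relation of weight $k$ as a vector in the $\Q$-vector space with basis the admissible indices of weight $k$, reading $\zeta(k)$ as $\zs(k)$.

We recall the Ohno--Wakabayashi formula \cite{OW} in our notation. Let $v_0$ be a word of length $r$ containing both letters. Sum $\zs(vy)$ over those of the $r$ cyclic rotations $v$ of $v_0$ that begin with $x$. The result is $r\zeta(k)$.

\begin{proposition}
Let $k\ge3$, and let $\varphi$ be Euler's function.
\begin{enumerate}
\item[\textup{(a)}] The number of classes of weight $k$ is
\[
c(k)=\frac1{2r}\sum_{d\mid r,\ d\text{ odd}}\varphi(d)\,2^{r/d}\ \ge\ \frac{2^{k-2}}{k-1}.
\]
\item[\textup{(b)}] The $c(k)$ relations of Theorem~\ref{main} are linearly independent. Modulo the span of the Ohno--Wakabayashi relations, they still have rank at least $c(k)-1$.
\item[\textup{(c)}] The class $I_0(k,1)$ has $k-1$ elements, and $\zs$ does not have mean $2(1-2^{1-k})\zeta(k)$ on any nonempty proper subset of it. So the sets $I_0(k,s)$ cannot all be partitioned into parts with this mean and fewer than $k-1$ elements.
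\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the proof of Lemma~\ref{orbits}, we must count the subsets of $\Z/r\Z$ of odd size up to translation. There are $\varphi(d)$ translations of order $d$. Each fixes $2^{r/d-1}$ such subsets if $d$ is odd, and none if $d$ is even. Apply Burnside's lemma.

(b) The classes are disjoint, and each contains an index other than $(k)$. This gives linear independence.

Suppose that a combination of these relations, with coefficients $\lambda_C$, lies in the span of the Ohno--Wakabayashi relations. Put $\lambda(w)=\lambda_C$ for $w\in C$. Comparing coefficients of the indices other than $(k)$ shows that $\lambda(vy)$ is unchanged when $v$ is replaced by a rotation beginning with $x$.

If $v$ contains a $y$, rotate it to a word $v'y$ beginning with $x$. Let $z\in\Omega^-$ correspond to $v'yy$. Then $z_0=-z_r=x$, so $\sigma^{-1}z\in\Omega^-$ corresponds to $xv'y$. Hence
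\[
\lambda(vy)=\lambda(v'yy)=\lambda(xv'y),
\]
and the last word has one $y$ fewer than the first. By induction $\lambda(w)=\lambda(x^ry)$ for all $w$. So such combinations form a space of dimension at most one.

(c) Induction on $j$ gives $\zs_{\le m}(\{1\}^j)\le m$. So $\zs(a,\{1\}^j)\le\zeta(2)<7/4$ for $a\ge3$. On the other hand,
\[
2(1-2^{1-k})\zeta(k)=2\sum_{n\ge1}\frac{(-1)^{n-1}}{n^k}>2(1-2^{-k})\ge\frac74 .
\]
Thus a nonempty subset of $I_0(k,1)$ with this mean must contain $(2,\{1\}^{k-2})$. If the subset were proper, its complement would have the same mean by Theorem~\ref{main}. The complement would then contain this index too, which is impossible.
\end{proof}

Part (c) concerns the uniform bound $k-1$. We do not claim that every individual class is minimal.

\end{document}
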